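\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\ }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{Shocks and conjugate points for spatially periodic forces
with arbitrary time dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the inviscid Burgers equation on a torus of any dimension,
driven by a non-zero potential force on which no growth or recurrence
condition is imposed. We show that all foliated initial data have leaves
which develop shocks, within a time determined by the force on one
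bounded time interval. This follows from a rigidity theorem: Newton's
equation on a Riemannian torus is free of conjugate points only if the
metric is flat and the potential force vanishes. These results answer
the three questions raised by Bialy in 1999.
\end{abstract}

\section{Introduction}

A single solution of the forced Burgers equation may stay smooth
forever. Bialy \cite{B1} discovered that a whole foliation by solutions
cannot, provided that the space is a circle, the force $u_q$ is
non-zero, and $\int u_q^2\,dq$ is bounded in time. He asked whether this
bound is needed, how to treat higher dimensions, and whether the force
must already vanish when the characteristics have no conjugate points.
We settle all three questions.

The subject goes back to the theorem that Riemannian tori without
conjugate points are flat, due to Hopf \cite{H} in dimension two and to
Burago and Ivanov \cite{BI} in general. Bialy and Polterovich \cite{BP}
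proved its analogue for Newton's equation with a potential periodic in
both space and time. For such potentials and in dimension at least three,
it suffices to consider orbits of high energy \cite{B2}. Bialy and MacKay
\cite{BM} treated periodic and finitely supported sequences of kicks.
On non-compact spaces Hopf's integration produces boundary terms, and a
growth condition is used to control them. For Riemannian cylinders such
a condition is indispensable, and the optimal one was found by Bangert
and Emmerich \cite{BE}.

For Newton's equation no growth condition is needed. Instead of
integrating a Riccati equation, we compare the mean displacements of
invariant circles on all dyadic time scales. In dimension one this gives
an a priori estimate in which the size of the force does not appear
(Lemma \ref{L3}). Higher dimensions are reduced to dimension one by
averaging along fast orbits.

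\section{The main result}

Let $\T^n=\R^n/\Z^n$, $n\ge1$. The forced Burgers equation for a vector
field $f(q,t)$ on $\T^n$ is
\begin{equation}\label{burgers}
f_t+\nabla\bigl(\tfrac12|f|^2+u\bigr)=0,\qquad \operatorname{curl}f=0 .
\end{equation}
For $n=1$ it reads $f_t+ff_q+u_q=0$. Our only requirement on the
potential is that
\begin{equation}\label{reg}
u,\ D_qu,\ D_q^2u\quad\text{are continuous on }\T^n\times\R .
\end{equation}

\emph{Foliated initial data} are given by a continuous map
$\varphi:\R^n\times\T^n\to\R^n$ such that each leaf
$\varphi(\alpha,\cdot)$ is curl-free and each $\varphi(\cdot,q)$ is a
homeomorphism of $\R^n$. A leaf \emph{develops a shock within time $T$}
if (\ref{burgers}) has no continuous distributional solution on
$\T^n\times[-T,T]$ with $f(\cdot,0)=\varphi(\alpha,\cdot)$. In particular
there is then no classical solution.

\begin{theorem}\label{T1}
Let $u$ satisfy (\ref{reg}), and let $\nabla u\not\equiv0$ on
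$\T^n\times[-1,1]$. There is a finite $T$, depending only on the
restriction of $u$ to $\T^n\times[-1,1]$, with the following property.
For any foliated initial data, the leaves with $\alpha$ in some
non-empty open set develop shocks within time $T$.
\end{theorem}

After a rescaling of time the theorem applies to every non-zero
potential force. It also shows that no choice of the force for $|t|>1$,
however large, can postpone the shocks beyond $T$.

The characteristics of (\ref{burgers}) solve Newton's equation
\begin{equation}\label{newton}
\dot q=p,\qquad \dot p=-F(q,t)
\end{equation}
with $F=\nabla u$. More generally, by a \emph{force} we mean any
$F:\T^n\times\R\to\R^n$ with $F$ and $D_qF$ continuous. Along an orbit,
let $B(s,t)$ be the matrix solution of the Jacobi equation
\[
\partial_t^2B+D_qF(q(t),t)B=0,\qquad B|_{t=s}=0,\quad
\partial_tB|_{t=s}=I .
\]
The times $s<t$ are \emph{conjugate} if $\det B(s,t)=0$.

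\begin{theorem}\label{T2}
Let $F$ be a force with $\dv F\not\equiv0$ on $\T^n\times[-1,1]$. There
is a finite $T$, depending only on the restriction of $F$ to this set,
such that a non-empty open set of orbits of (\ref{newton}) have conjugate
points in $(-T,T)$. The same $T$ serves for all forces $\tilde F$ for which
$|\tilde F-F|+|D_q\tilde F-D_qF|$ is small enough on $\T^n\times[-1,1]$.
\end{theorem}

As a consequence, the theorem of \cite{BP} holds with no assumption on
the dependence on time.

\begin{theorem}\label{T3}
Let $g$ be a smooth Riemannian metric on $\T^n$ and let $u$ satisfy
(\ref{reg}). The equation
$\nabla_{\dot q}\dot q=-\operatorname{grad}u$ has no conjugate points if
and only if $g$ is flat and $u$ does not depend on $q$.
\end{theorem}

\begin{remark}\rm
Periodicity in space cannot simply be omitted. On the line, the
potential $u=-\sqrt{1+q^2}$ is concave and has bounded force, and the
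leaves $\varphi=\alpha$ never form shocks. In Theorem \ref{T2} it is not
enough to assume $F\not\equiv0$: for $F=(0,\sin2\pi q_1)$ one has
$\det B(s,t)=(t-s)^2$.
\end{remark}

\begin{remark}\rm
Both directions of time are needed in Theorem \ref{T1}; see
\cite[Theorem 2]{B1}. Suppose however that, for some $t_j\to+\infty$,
the forces $\nabla u(q,t_j+t)$ converge on $\T^n\times[-1,1]$, uniformly
with their first $q$-derivatives, to a non-zero force. For large $j$,
Theorem \ref{T2} then gives conjugate points in
$(t_j-T,t_j+T)\subset(0,\infty)$, and the proof of Theorem \ref{T1}
gives shocks in positive time.
\end{remark}

\section{Proofs}

Throughout, $C$ denotes absolute constants. We use the probability
density $\phi(s)=\frac32(1-|s|)_+^2$.

The first lemma concerns one Jacobi field. It is a weighted version of
the convexity argument of Berger and Kazdan \cite{BK}; see also Croke
\cite{C}.

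\begin{lemma}\label{L1}
Let $0<\tau\le1$, let $\xi$ be positive and continuous on
$[-1,1+\tau]$, and put
\[
b(s)=\frac{\xi(s)\xi(s+\tau)}{\tau}\int_s^{s+\tau}\frac{dr}{\xi(r)^2}.
\]
Then $\int_{-1}^1\phi\log b\,ds\ge-3\tau^2$.
\end{lemma}

\pf{Lemma \ref{L1}}
For $|s|<1$ put $d=1-|s|$ and $\varepsilon(s)=\frac12\min(\tau,d)$. For
$s\le r\le s+\tau$ define
\[
\eta(s,r)=\frac12\Bigl(1-\frac{s+\tau-r}{\varepsilon}\Bigr)_+
-\frac12\Bigl(1-\frac{r-s}{\varepsilon}\Bigr)_+,
\qquad w=-\frac{\partial_s(\phi\eta)}{\phi}.
\]
For almost every $s$ and for $0<\theta<1$, differentiation gives
\[
w(s,s+\theta\varepsilon)=\frac{1+\kappa}{2\varepsilon},\qquad
w(s,s+\tau-\theta\varepsilon)=\frac{1-\kappa}{2\varepsilon},
\]
where $\kappa=\theta\varepsilon'+(1-\theta)\varepsilon\phi'/\phi$.
Between these two ranges of $r$ we have $w=0$. Since
$|\varepsilon'|\le\frac12$ and $|\phi'/\phi|=2/d$, we have
$|\kappa|\le1$. Hence $w(s,\cdot)$ is a probability density on
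$[s,s+\tau]$. Jensen's inequality yields
\[
\log b(s)\ge\Bigl[\log\xi(s)+\log\xi(s+\tau)-2\int w\log\xi\,dr\Bigr]
-\int w\log(\tau w)\,dr .
\]
The square bracket, multiplied by $\phi(s)$, is the derivative of
\[
2\phi(s)\int_s^{s+\tau}\eta(s,r)\log\xi(r)\,dr .
\]
This function is locally Lipschitz and tends to zero as $s\to\pm1$. So
the bracket contributes nothing to the integral against $\phi$.

If $d>\tau$, then $\varepsilon=\tau/2$ and $|\kappa|\le\tau/d$, so
\[
\int w\log(\tau w)\,dr\le\int w(\tau w-1)\,dr
=\int_0^1\kappa^2\,d\theta\le\tau^2/d^2 .
\]
If $d<\tau$, then $\tau w\le2\tau/d$, and the same integral is at most
$\log(2\tau/d)\le\tau^2/d^2$. It remains to note that
$\int_{-1}^1\phi\,d^{-2}ds=3$. $\Box$

\medskip
For the next two lemmas we assume that
\begin{equation}\label{standing}
n=1,\qquad \int_0^1F(q,t)\,dq=0,\qquad
\text{no orbit has conjugate points in }[-2,2].
\end{equation}
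We regard $q(t)$ as a real number, and consider the space of orbits
modulo $q\mapsto q+1$. It is a cylinder, with the area form
$dq(t)\wedge dp(t)$, which does not depend on $t$. Let $\lambda$ be the
corresponding measure.

For $-2\le s<t\le2$ we have $\partial q(t)/\partial p(s)=B(s,t)>0$.
The force is bounded for $|t|\le2$, so for fixed $q(s)$ the map
$p(s)\mapsto q(t)$ is onto $\R$. Thus $(q(s),q(t))$ are global $C^1$
coordinates, identifying the cylinder with $\R^2/\Z(1,1)$, and
$dq(s)\wedge dq(t)=B(s,t)\,dq\wedge dp$. Taking exterior products with
$dq(s)$ and $dq(t)$, we find that
\begin{equation}\label{interp}
dq(r)=\frac{B(r,t)}{B(s,t)}\,dq(s)+\frac{B(s,r)}{B(s,t)}\,dq(t),
\qquad s\le r\le t .
\end{equation}

The level curves of $q(2)-q(-2)$ foliate the cylinder. They play the
role that tori of periodic orbits play in the time-periodic case
\cite{A}. By (\ref{interp}), at each time $t\in[-2,2]$ such a curve is a
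$C^1$ graph over the $q$-circle. The number $c=\oint p(t)\,dq(t)$ does
not depend on $t$, since its derivative is $\oint(p\,dp-F\,dq)=0$. As the
level increases, $c$ increases continuously from $-\infty$ to $+\infty$.
We denote the curves by $\Gamma_c$. The annulus $A(c_1,c_2)$ between
$\Gamma_{c_1}$ and $\Gamma_{c_2}$ has area $c_2-c_1$.

For an interval $J=[s,t]\subset[-2,2]$ of length $\tau$, put
$a_J=q(t)-q(s)$, $b_J=B(s,t)/\tau$, and
\[
m(J,c)=\oint_{\Gamma_c}a_J\,dq(s),\qquad D(J,c)=m(J,c)-c\tau,\qquad
\omega(J,c)=\osc_{\Gamma_c}a_J .
\]
Along $\Gamma_c$ both $q(s)$ and $q(t)$ are increasing, and each gains $1$
in one turn. Hence $\omega\le1$, and the total variation of $a_J$ on
$\Gamma_c$ is at most $2$.

Let $N_J=\max_{\T\times J}|F|$. Since
$|a_J-\tau p(s)|\le\frac12N_J\tau^2$, we have
\begin{equation}\label{crude}
|D(J,c)|\le\tfrac12N_J\tau^2,\qquad
|p(s)-c|\le\tau^{-1}+N_J\tau\quad\text{on }\Gamma_c .
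\end{equation}
Computing the area between two curves in the coordinates $(q(s),a_J)$,
we obtain
\begin{equation}\label{area}
m(J,c_2)-m(J,c_1)=\tau\int_{A(c_1,c_2)}b_J\,d\lambda .
\end{equation}

For free motion $b_J=1$. We measure the deviation from it by
$\Phi(b)=(\sqrt b-1)^2$. This function satisfies
\begin{equation}\label{elem}
b-1\ge\log b+\Phi(b),\qquad |b-1|\le\Phi(b)+2\sqrt{\Phi(b)},\qquad
1\le2b+2\Phi(b).
\end{equation}
Let $J'$ and $J''$ be the left and right halves of $J$, and put
\[
Y(J,c)=\tau\int_{A(c-5/\tau,\,c+5/\tau)}
\bigl(\Phi(b_J)+\Phi(b_{J'})+\Phi(b_{J''})\bigr)\,d\lambda .
\]

\begin{lemma}\label{L2}
Assume (\ref{standing}), and write $Y=Y(J,c)$, $\omega=\omega(J,c)$.
Then
\begin{gather}
\max\bigl(\omega(J',c),\omega(J'',c)\bigr)\le\tfrac12\omega+CY^{1/4},
\label{osc}\\
|D(J,c)-D(J',c)-D(J'',c)|\le C\bigl(Y+\sqrt{\omega Y}\bigr).
\label{defect}
\end{gather}
\end{lemma}

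\pf{Lemma \ref{L2}}
Write $x=q(s)$, $y=q(t)$, $a=y-x$, $m=m(J,c)$, and $b,b',b''$ for
$b_J,b_{J'},b_{J''}$. Let $r$ be the midpoint of $J$ and put
\[
e=q(r)-\tfrac12(x+y),\qquad\text{so that}\qquad
a_{J'}=\tfrac12a+e,\quad a_{J''}=\tfrac12a-e .
\]
For (\ref{osc}) it suffices to bound $\osc_{\Gamma_c}e$. For
(\ref{defect}) we use the identity
\[
D(J,c)-D(J',c)-D(J'',c)=-\oint_{\Gamma_c}a_{J''}\,da_{J'}
=\oint_{\Gamma_c}e\,da .
\]
Since $e=\frac12(a_{J'}-a_{J''})$, we always have
$\osc_{\Gamma_c}e\le1$, and hence $|\oint e\,da|\le1$. So we may assume
that $Y\le1/144$. Put $h=\sqrt{12}\,Y^{1/4}\le1$.

Let $\mu=\tau\lambda$, so that $dx\,dy=dx\,da=b\,d\mu$. Let
$A=A(c-5/\tau,c+5/\tau)$ and $\beta=|b-1|+|b'-1|+|b''-1|$. By
(\ref{elem}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{beta}
\int_E\beta\,d\mu\le Y+2\sqrt{3Y\mu(E)}\qquad\text{for measurable }
E\subset A .
\end{equation}
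As $\mu(A)=10$, this gives $\int_A\beta\,d\mu\le12\sqrt Y=h^2\le1$. By
(\ref{area}),
\[
m(J,c+5/\tau)\ge m+4,\qquad m(J,c-5/\tau)\le m-4 .
\]
On every curve of the foliation the oscillation of $a$ is at most $1$.
Therefore $A$ contains the band $\Sigma=\{|a-m|\le3\}$.

In the coordinates $(x,y)$, formula (\ref{interp}) gives
\begin{equation}\label{grad}
e_x=\frac{b''-b}{2b}\ge-\frac12,\qquad
e_y=\frac{b'-b}{2b}\ge-\frac12,\qquad
(|e_x|+|e_y|)\,dx\,dy\le\beta\,d\mu .
\end{equation}
If $Y=0$, then $e$ is constant on $\Sigma$ and we are done. Otherwise,
for $z=(x,y)$ let $\bar e(z)$ be the mean of $e$ over the square
$z+[0,h]^2$. Take points $z_1,z_2$ on the lift of $\Gamma_c$ to $\R^2$,
and put $z_3=z_2-(h,h)$. The lower bounds in (\ref{grad}) imply
\[
e(z_1)\le\bar e(z_1)+h/2,\qquad e(z_2)\ge\bar e(z_3)-h/2 .
\]
Shifting $z_2$ by an element of $\Z(1,1)$, we may assume that
$|x_1-x_3|\le1$.

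Slide the square from $z_1$ to $z_3$, first horizontally and then
vertically. Its lower left corner stays in $\{|a-m|\le2\}$, so the
square stays in $\Sigma$. Each of the two swept rectangles has a side of
length $h\le1$, so its interior embeds in the cylinder. Hence
\[
|\bar e(z_1)-\bar e(z_3)|\le\frac1h\int_\Sigma(|e_x|+|e_y|)\,dx\,dy\le h .
\]
Thus $\osc_{\Gamma_c}e\le2h$, which proves (\ref{osc}).

Now let $E\subset\Sigma$ be the region between $\Gamma_c$ and the circle
$\{a=m\}$. The form $e\,da$ vanishes on this circle, and its
differential is $(e_x+e_y)\,dx\wedge dy$. By Stokes' theorem and
(\ref{grad}),
\[
\Bigl|\oint_{\Gamma_c}e\,da\Bigr|\le\int_E\beta\,d\mu .
\]
Moreover $\int_Eb\,d\mu=\int_Edx\,da\le\omega$, so
$\mu(E)\le2\omega+2Y$ by (\ref{elem}). Now (\ref{beta}) gives
(\ref{defect}). $\Box$

\medskip
Next we average over intervals. For $k\ge0$ let $\tau_k=2^{-k}$. For a
quantity $Z(J)$ put
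\[
\av{Z}_k=2^{-k}\sum_{i=0}^{2^k-1}\int_{-1}^1
Z\bigl([s+i\tau_k,\,s+(i+1)\tau_k]\bigr)\,\phi(s)\,ds .
\]
This is a probability average over intervals of length $\tau_k$
contained in $[-1,2]$, and
\begin{equation}\label{halves}
\av{Z(J')+Z(J'')}_k=2\av{Z}_{k+1}.
\end{equation}
The following estimate is the main step. Its constant does not depend
on $F$.

\begin{lemma}\label{L3}
Assume (\ref{standing}). For all $k\ge0$ and $c_1<c_2$,
\[
\int_{A(c_1,c_2)}\av{\Phi(b_J)}_k\,d\lambda
\le C\tau_k^{1/4}+3\tau_k^2(c_2-c_1).
\]
\end{lemma}

\pf{Lemma \ref{L3}}
Define
\[
G_k(c)=\tau_k^{-1}\av{D(J,c)}_k,\qquad M_k=\sup_c|G_k(c)|,\qquad
M=\sup_k\tau_k^{-1/4}M_k .
\]
By (\ref{crude}), $M_k\le N_{[-2,2]}\tau_k$. We use this only to know
that $M_k\to0$ and $M<\infty$.

Along every orbit, $\xi(r)=B(-2,r)+B(r,2)$ is a positive Jacobi field on
$[-2,2]$, and $B(s,t)=\xi(s)\xi(t)\int_s^t\xi^{-2}$. Lemma \ref{L1},
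applied to the translates of $\xi$, gives
$\av{\log b_J}_k\ge-3\tau_k^2$. By (\ref{area}) and (\ref{elem}),
\begin{equation}\label{mono}
\begin{split}
G_k(c_2)-G_k(c_1)&=\int_{A(c_1,c_2)}\av{b_J-1}_k\,d\lambda\\
&\ge\int_{A(c_1,c_2)}\av{\Phi(b_J)}_k\,d\lambda-3\tau_k^2(c_2-c_1).
\end{split}
\end{equation}
The left side is at most $2M_k$. So it suffices to prove that $M\le C$.

Let $L\ge1$ be a number to be chosen later, and put $Q=1+M/L$. Fix $k$,
and let $W\subset\R$ be any interval of length $R=L\tau_k^{-7/4}$. For a
quantity $Z(J,c)$ write
\[
[Z]_j=\frac1R\int_W\av{Z(J,c)}_j\,dc .
\]
Let $0\le j\le k$. Then $R\ge L\tau_j^{-7/4}\ge\tau_j^{-1}$. For $c\in W$
and $J$ of length $\tau_j$, all the annuli in the definition of $Y(J,c)$
lie in one annulus of area at most $11R$. A given orbit belongs to them
for a set of $c$ of measure at most $10/\tau_j$. By Fubini's theorem,
(\ref{halves}) and (\ref{mono}),
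\begin{equation}\label{Ybound}
[Y]_j\le C\Bigl(\frac{M_j+M_{j+1}}R+\tau_j^2\Bigr)\le CQ\tau_j^2 .
\end{equation}

From (\ref{osc}), (\ref{Ybound}) and Jensen's inequality we get
\[
[\omega]_{j+1}\le\tfrac12[\omega]_j+CQ^{1/4}\tau_j^{1/2}.
\]
Since $[\omega]_0\le1$ and $Q\ge1$, iteration gives
$[\omega]_k\le CQ\tau_k^{1/2}$.

By (\ref{halves}),
\[
G_k(c)-G_{k+1}(c)=\tau_k^{-1}\av{D(J,c)-D(J',c)-D(J'',c)}_k .
\]
Hence (\ref{defect}) and the Cauchy--Schwarz inequality yield
\begin{equation}\label{step}
\frac1R\int_W|G_k-G_{k+1}|\,dc
\le\frac C{\tau_k}\Bigl([Y]_k+\sqrt{[\omega]_k[Y]_k}\Bigr)
\le CQ\tau_k^{1/4}.
\end{equation}

We now pass from averages to values. By (\ref{mono}) the function
$G_k(c)+3\tau_k^2c$ is non-decreasing. So for every $c$,
\[
\frac1R\int_{c-R}^cG_k-3\tau_k^2R\ \le\ G_k(c)\ \le\
\frac1R\int_c^{c+R}G_k+3\tau_k^2R .
\]
Here $\tau_k^2R=L\tau_k^{1/4}$. Since $W$ in (\ref{step}) was arbitrary,
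\[
M_k\le M_{k+1}+C(Q+L)\tau_k^{1/4}.
\]
We sum these inequalities from $k$ to infinity and use $M_k\to0$. The
result is
\[
M\le C_0\,(1+L+M/L),
\]
where $C_0\ge1$ is an absolute constant, independent of $L$. Take
$L=2C_0$. As $M$ is finite, we conclude that $M\le2C_0(1+2C_0)$. $\Box$

\pf{Theorem \ref{T2}}
We shall find an orbit and times $-T<s<t<T$ with
\begin{equation}\label{neg}
\det B(s,t)<0 .
\end{equation}
This condition is open with respect to the orbit. It implies that $s$ has
a conjugate time in $(s,t)$, because $\det B(s,r)>0$ for $r$ slightly
larger than $s$.

\emph{The case $n=1$.} Subtract from $q$ the function $z(t)$ with
$\ddot z=-\int_0^1F\,dq$ and $z(0)=\dot z(0)=0$. This does not change
$B$, and the new force has zero mean. Its restriction to $[-1,1]$ is
determined by that of the old force, and depends continuously on it. So
we may assume that $F$ has zero mean.

Uniformly over all orbits and all $s\in[-1,1-\ell]$,
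\[
b_{[s,s+\ell]}=1-\tfrac16F_q(q(s),s)\,\ell^2+o(\ell^2),\qquad\ell\to0 .
\]
Since $F_q\not\equiv0$, we can fix $\ell\in(0,1)$ and $\rho>0$ such that
all these numbers are at least $\frac12$ and
\[
\mathcal E=\int_{|p(0)|\le\rho}\int_{-1}^{1-\ell}
\Phi(b_{[s,s+\ell]})\,ds\,d\lambda>0 .
\]
The numbers $\mathcal E$ and $N=N_{[-1,1]}$ depend only on the
restriction of $F$ to $[-1,1]$. They vary continuously under the
perturbations allowed in the theorem.

Let $S=2^k\ell\ge4$, and suppose that no orbit has conjugate points in
$[-2S,2S]$. The curves $q(St)$ are the orbits of the force $S^2F(q,St)$,
which satisfies (\ref{standing}). This rescaling preserves the numbers
$b$ and the measure $ds\,d\lambda$. By (\ref{crude}) with $J=[0,1/S]$,
it takes the orbits with $|p(0)|\le\rho$ into the annulus
$|c|\le S(\rho+1+N)$. It takes the intervals $[s,s+\ell]\subset[-1,1]$
to intervals of length $\tau_k$ with left endpoint in
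$[-\frac14,\frac14]$.

In the average $\av{\cdot}_k$, the left endpoint $\sigma$ has density
$2^{-k}\sum_i\phi(\sigma-i\tau_k)$. For $|\sigma|\le\frac14$ at least
half of the terms are at least $\phi(\frac34)=\frac3{32}$, so the density
is at least $\frac3{64}$. Lemma \ref{L3} therefore gives
\begin{equation}\label{life}
\mathcal E\le C\Bigl(S^{-1/4}+\frac{\rho+1+N}S\Bigr).
\end{equation}
Choose $k$ so large that (\ref{life}) fails, for $F$ and for all nearby
forces. Then some orbit has conjugate times in $[-2S,2S]$. A non-trivial
scalar Jacobi field changes sign at each of its zeros, so (\ref{neg})
holds with $T=2S+1$.

\emph{The case $n\ge2$.} We use the classical averaging principle. A
similar reduction to one-dimensional potentials occurs in inverse
spectral theory \cite{ERT}.

At some time in $[-1,1]$, the function $\dv F$ has a non-zero Fourier
coefficient, necessarily at a non-zero frequency. A change of
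coordinates in $GL_n(\Z)$ preserves $\dv F$ and $\det B$. So we may
assume that this frequency is $(j,0,\dots,0)$. Put
\[
\bar F(q_1,t)=\int_{\T^{n-1}}F(q,t)\,dq_2\dots dq_n .
\]
Then $\partial_{q_1}\bar F_1$ is the corresponding average of $\dv F$, and
does not vanish identically for $|t|\le1$.

Apply the case $n=1$ to $\bar F_1$. We get a number $T$ with the required
dependence on $F$, and an orbit of $\bar F_1$ whose scalar Jacobi field
satisfies $B_1(s,t)<0$ for some $-T<s<t<T$. Complete it to an orbit
$\bar z$ of the force $\bar F$ on $\T^n$. Only the first column of
$D_q\bar F$ can be non-zero. So the Jacobi matrix $\bar B$ along $\bar z$
is triangular, and
\[
\det\bar B(s,t)=(t-s)^{n-1}B_1(s,t)<0 .
\]

Take $v=(0,v_2,\dots,v_n)$ with $v_2,\dots,v_n$ rationally independent.
For every continuous $g$ on $\T^n\times[s,t]$ and every $t'\in[s,t]$,
\begin{equation}\label{weyl}
\lim_{\nu\to\infty}\int_s^{t'}g(\nu rv,r)\,dr
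=\int_s^{t'}\!\!\int_{\T^{n-1}}g\bigl((0,q'),r\bigr)\,dq'\,dr .
\end{equation}
For trigonometric polynomials in $q$ this is the Riemann--Lebesgue
lemma, and the general case follows by uniform approximation.

Let $z_\nu(r)+\nu rv$ be the orbit of $F$ for which $z_\nu$ has the same
position and velocity as $\bar z$ at time $s$. Let $B_\nu(r)$ be its
Jacobi matrix $B(s,r)$. Then
\[
\ddot z_\nu=-F(z_\nu+\nu rv,r),\qquad
\ddot B_\nu=-D_qF(z_\nu+\nu rv,r)\,B_\nu .
\]
The pairs $(z_\nu,B_\nu)$ are bounded in $C^2[s,t]$. So along a sequence
$\nu\to\infty$ they converge in $C^1$ to a pair $(z,Z)$.

Integrate the two equations once. By uniform continuity, replacing
$(z_\nu,B_\nu)$ by $(z,Z)$ on the right causes an error tending to zero.
Then apply (\ref{weyl}) to $F(z(r)+q,r)$ and to $D_qF(z(r)+q,r)Z(r)$. We
find that $(z,Z)$ solves the Newton and Jacobi equations for $\bar F$. By
uniqueness $z=\bar z$ and $Z=\bar B(s,\cdot)$. Hence $\det B_\nu(t)<0$
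for some $\nu$, which is (\ref{neg}). $\Box$

\pf{Theorem \ref{T1}}
Harmonic functions on $\T^n$ are constant, so Theorem \ref{T2} applies to
$F=\nabla u$. It gives $T$ and a non-empty open set $\mathcal U$ of
initial conditions $(q(0),p(0))$ whose orbits have conjugate points in
$(-T,T)$. The set of $\alpha$ for which the graph of
$\varphi(\alpha,\cdot)$ meets $\mathcal U$ is open and non-empty.

Let $(q_0,\varphi(\alpha,q_0))\in\mathcal U$, and suppose that this leaf
extends to a continuous solution $f$ on $\T^n\times[-T,T]$. Equation
(\ref{burgers}) says that the continuous form
$f\cdot dq-(\frac12|f|^2+u)\,dt$ is closed. So it has a $C^1$ primitive
$V$ on $\R^n\times(-T,T)$. Along any piecewise $C^1$ curve $\gamma$,
\[
\tfrac12|\dot\gamma|^2-u(\gamma,t)
=\frac d{dt}V(\gamma,t)+\tfrac12|\dot\gamma-f(\gamma,t)|^2 .
\]
By Peano's theorem, the equation $\dot\gamma=f(\gamma,t)$ has a solution
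on $[-T,T]$ with $\gamma(0)=q_0$. By the last identity it minimizes the
action, with fixed endpoints, on every compact subinterval of $(-T,T)$.
It is therefore an orbit of (\ref{newton}), and by Jacobi's necessary
condition it has no conjugate points in $(-T,T)$. But its initial
condition lies in $\mathcal U$, a contradiction. $\Box$

\pf{Theorem \ref{T3}}
Sufficiency is clear. Suppose that there are no conjugate points.

Flatness follows by the argument of \cite{BP} and \cite[Section 2]{B2},
which we recall. If $g$ is not flat, then by \cite{BI} some geodesic has
conjugate points. So the second variation of the action along some
geodesic segment takes a negative value. For small $\delta>0$ the same
holds for the orbit of the potential $\delta^2u(q,\delta t)$ with the
same initial conditions, and this orbit has conjugate points. Up to a
rescaling of time it is an orbit of $u$, a contradiction.

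Thus $(\T^n,g)$ is isometric to $\R^n/\Lambda$ for a lattice $\Lambda$.
A linear map taking $\Lambda$ to $\Z^n$ brings the equation to the form
(\ref{newton}), with $\dv F=\Delta_gu$. Theorem \ref{T2}, applied to all
time translates of $F$, gives $\Delta_gu\equiv0$. Hence $u$ does not
depend on $q$. $\Box$

\section{An application}

The search for integrals of (\ref{newton}) that are polynomial in $p$
leads, for $n=1$, to the system
\begin{equation}\label{system}
(u_k)_t=(m-k+1)\,u_{k-1}(u_1)_q-(u_{k+1})_q,\qquad k=1,\dots,m .
\end{equation}
Here $u_0$ is a constant and $u_{m+1}=0$. Write it as $U_t=A(U)U_q$, with
$U=(u_1,\dots,u_m)$. Bialy \cite[Theorem 3]{B1} proved that its global
elliptic solutions are constant, assuming for $m>2$ an integral bound on
$u_1$, and suggested that this bound is superfluous. His argument,
combined with Theorem \ref{T1}, confirms this.

\begin{theorem}\label{T4}
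Let $U$ be a $C^2$ solution of (\ref{system}) on $\T\times\R$ such that
$A(U)$ nowhere has a real eigenvalue. Then $U$ is constant.
\end{theorem}

\pf{Theorem \ref{T4}}
Put $P=\frac1{m+1}p^{m+1}+u_0p^m+u_1p^{m-1}+\dots+u_m$. As observed in
\cite{B1}, the system (\ref{system}) is equivalent to
\[
P_t+pP_q-(u_1)_qP_p=0,
\]
and the eigenvalues of $A(U)$ are the negatives of the roots of $P_p$.
Hence $P_p>0$, and $p\mapsto P$ is a diffeomorphism of $\R$. The equations
$P(f_\alpha,q,t)=\alpha$ define global classical solutions $f_\alpha$ of
(\ref{burgers}), with $u=u_1$ and with foliated initial data.

Theorem \ref{T1} gives $(u_1)_q\equiv0$. The characteristics of each
$f_\alpha$ are then entire straight lines which do not cross, so they are
parallel and $f_\alpha$ is constant. Therefore $P$ does not depend on
$(q,t)$. $\Box$

\section{Open questions}

1. We do not know the optimal bound for $T$ when the force is small. Let
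$n=1$, and let the force be $\varepsilon F$ for $|t|\le1$. For suitable
$\ell$ and $\rho$ the number $\mathcal E$ is of order $\varepsilon^2$, so
(\ref{life}) gives $T=O(\varepsilon^{-8})$. Linearization suggests the
order $\varepsilon^{-1}$. Does this hold uniformly over all continuations
of the force?

\medskip\noindent
2. Which divergence-free forces on $\T^n$, $n\ge2$, have no conjugate
points? Shear forces are examples.

\medskip\noindent
3. Periodicity in space enters Lemma \ref{L2} through the bound
$\omega\le1$. Does Theorem \ref{T2} hold for forces that are only almost
periodic in $q$?

\end{document}
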